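\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\M}{{\sf M}}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\begin{document}
\title[Characters that depend only on fixed-space dimension]{The characters of reflection groups that depend only on fixed-space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller's description of the characters of $S_n$ that depend only on the number of cycles is extended to finite complex reflection groups. We find the virtual characters that depend only on fixed-space dimension for every such group, decide exactly which irreducible groups admit a parametrization like Miller's, and give it for each of them.
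\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
Let $W\subset\GL(V)$ be a finite complex reflection group with $V^W=0$ and $\dim V=n$, and put $\ell(w)=\dim V^w$. For $W=S_{n+1}$, the number of cycles of $w$ is $\ell(w)+1$. For Coxeter groups and for $G(r,1,n)$, the reflection length of $w$ is $n-\ell(w)$. We write $\CF_\ell(W)$ for the $(n+1)$-dimensional space of class functions that depend only on $\ell$, and $\rho$ for the regular character. We count $0$ as a character and as an element of $\NN$.

If $W$ is a Coxeter or Shephard group with standard generating set $R$, let
\begin{equation}\label{foulkes}
\psi_k=\sum_{\substack{J\subset R\\ |J|=n-k}}\Ind_{\langle J\rangle}^W1,\qquad
\phi_k=\sum_{j=0}^k(-1)^{k-j}\binom{n-j}{k-j}\psi_j,
\end{equation}
for $0\le k\le n$. The $\phi_k$ are the Foulkes characters of $W$, defined in this generality by Miller \cite{M1}. Such a group is called \emph{coincidental} if it is irreducible and its diagram has no subdiagram of type $D_4$, $F_4$, or $H_4$. The coincidental groups are $S_{n+1}$, $G(r,1,n)$, $H_3$, $G_{25}$, $G_{26}$, $G_{32}$, and the irreducible groups of rank $2$ generated by two reflections.

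The following facts are known.
\begin{enumerate}[\it a)\ ]
\item The $\phi_k$ are characters. For an irreducible Coxeter or Shephard group, they depend only on $\ell$ exactly when the group is coincidental \cite[Thm.~14]{M1}.
\item For $S_{n+1}$, the positive definite functions in $\CF_\ell$ form a simplicial cone spanned by the $\phi_k$; see Gnedin--Gorin--Kerov \cite{GGK}.
\item For $G(r,1,n)$ with $r\ge2$, the characters in $\CF_\ell$ are the $\NN$-linear combinations of the $\phi_k$ \cite{M2}.
\item For $S_{n+1}$, the characters in $\CF_\ell$ were determined by Miller \cite{M6}. Each is uniquely an $\NN$-linear combination of the $\phi_k$ plus a member of an explicit finite set. When $n\ge3$, no $n+1$ characters generate them all over $\NN$.
\item For general $W$, Ito and Okada \cite{IO} found the positive integers $k$ for which the particular function $k^\ell$ is a character.
\end{enumerate}
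We take up the problem solved in (c) and (d) for the other reflection groups. It has two parts, integrality and positivity, and the first has a uniform answer.

A \emph{flat} is an intersection $X$ of reflecting hyperplanes. Let $W_X$ and $N_X$ be its pointwise and setwise stabilizers, and put
\[\pi_X=\Ind_{W_X}^W1,\qquad c_X=[N_X:W_X].\]
Let $q_X(t)$ be the characteristic polynomial of the arrangement that the reflecting hyperplanes cut out on $X$. If $\theta\in\CF_\ell(W)$ takes the value $\theta_k$ where $\ell=k$, and $f=\sum_{k=0}^n f_kt^k$, we write $\theta[f]=\sum f_k\theta_k$.

\begin{theorem}\label{lattice}
Let $W$ be any finite complex reflection group, and let $X$ run over representatives of the orbits of flats. A linear combination $\sum a_X\pi_X$ is a virtual character if and only if every $a_X$ is an integer. Each $\theta\in\CF_\ell(W)$ is such a combination, with $a_X=\theta[q_X]/c_X$. Hence $\theta$ is a virtual character if and only if
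\[\theta[q_X]\in c_X\ZZ\quad\text{for all flats $X$.}\]
\end{theorem}

For $S_{n+1}$ the first assertion is the familiar integrality property of the basis $h_\lambda$, on which \cite{M6} relies. Positivity is less uniform. Our main theorem says exactly when the answer has the shape found in \cite{M6}.

\begin{theorem}\label{classification}
For irreducible $W$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item There are $n+1$ characters in $\CF_\ell(W)$ and a finite set $\mathcal T$ such that each character in $\CF_\ell(W)$ is an $\NN$-linear combination of those $n+1$ plus a member of $\mathcal T$.
\item The cone spanned by the characters in $\CF_\ell(W)$ is simplicial.
\item $W$ is not a group $G(r,r,n)$ with $r\ge2$, $n\ge3$, $(r,n)\ne(2,3)$, and is not one of
\[G_{24},\ G_{27},\ G_{29},\ G_{31},\ G_{33},\ G_{34},\ H_4,\ E_6,\ E_7,\ E_8.\]
\end{enumerate}
\end{theorem}

By inspection, (iii) says that either the coexponents of $W$ form an arithmetic progression or $W=F_4$. The group $F_4$ appears even though its Foulkes characters do not depend only on $\ell$. The next theorem lists the characters for every group that satisfies (iii). Braces denote the fractional part.

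\begin{theorem}\label{characters}
The characters in $\CF_\ell(W)$ are the following functions, and in each case distinct parameters give distinct characters.
\begin{enumerate}[\rm(a)]
\item Let $W$ be coincidental. Sort the subsets $J\subset R$ of size $n-k$ according to the conjugacy class of $\langle J\rangle$, and let $d_k$ be the gcd of the sizes of the resulting classes. The characters are
\[\sum_{k=0}^n\Biggl(\left\lfloor\frac{a_k}{d_k}\right\rfloor+\Biggl\{\sum_{j=k}^n\binom{n-k}{j-k}\frac{a_j}{d_j}\Biggr\}\Biggr)\phi_k,\qquad a_0,\ldots,a_n\in\NN.\]
\item Let $W=G(r,p,n)$ with $1<p<r$ and $n\ge2$, and restrict the $\phi_k$ from $G(r,1,n)$. The characters are
\[a(\rho-1)+a_0+a_1(\phi_1-p+1)+a_2\phi_2+\ldots+a_n\phi_n,\]
with $a,a_0,\ldots,a_n\in\NN$ and $a<p$.
\item Let $W$ be $G_7$, $G_{11}$, $G_{12}$, $G_{13}$, $G_{15}$, $G_{19}$, or $G_{22}$. With $H$ running over the orbits of reflecting hyperplanes, put $c=\lcm_H c_H$ and $\eta=\sum_H(c/c_H)(\pi_H-1)$. The characters are
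\[a_0+a_1\eta+a_2(\rho-1),\qquad a_0,a_2\in\NN,\quad a_1\in\ZZ,\quad \beta a_1+a_2\ge0,\]
where $\beta=2/3$ for $G_{12}$ and $G_{22}$, $\beta=4$ for $G_{15}$, and $\beta=2$ otherwise.
\item Let $W=F_4$. Put $\gamma_1=5^\ell-10$ and $\gamma_3=\sgn\cdot\gamma_1$, and let $\gamma_2$ take the values $26,0,-70,0,3290$ at $\ell=0,1,2,3,4$. The characters are
\[a_0+\tfrac15(a_1\gamma_1+a_2\gamma_2+a_3\gamma_3)+a_4\,\sgn,\]
with $a_0,\ldots,a_4\in\NN$ and $5\mid a_1+a_2+a_3$.
\end{enumerate}
\end{theorem}

For $S_{n+1}$ one has $d_k=(k+1)/\gcd(n+1,k+1)$ by \cite[Prop.~2.1]{M6}, and (a) becomes the main theorem of \cite{M6}. The other values of $d_k$ are given in \S\ref{coincidental}.

The remaining infinite family, which contains type $D$, still has an explicit criterion. For type $D_n$ it involves only $O(n^3)$ inequalities.

\begin{theorem}\label{Grrn}
Let $W=G(r,r,n)$ with $r\ge2$ and $n\ge3$, and restrict the $\psi_k$ from $G(r,1,n)$. Then $\sum a_k\psi_k$ is a character if and only if
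\[a_0,\ \ldots,\ a_{n-2},\quad r(n-1)a_{n-1},\quad a_{n-1}+ra_n\]
are integers and $\sum a_kb_k\ge0$ whenever
\[\sum_{k=0}^nb_k\binom xk=\sum_{j=1}^r\prod_{i=1}^r\binom{x+\alpha_i+\delta_{ij}}{n_i}\]
for some $n_i,\alpha_i\in\NN$ with $n_1+\ldots+n_r=n$ and $\alpha_i<\max(n_i,1)$.
\end{theorem}

As a consequence of the classification, we find all groups that behave as $G(r,1,n)$ does. This extends \cite[Thm.~1.1]{M6}.

\begin{theorem}\label{free}
For irreducible $W$, the characters in $\CF_\ell(W)$ are the $\NN$-linear combinations of some $n+1$ of them if and only if $W$ is $G(r,1,n)$ with $r\ge2$, or $G_{26}$, or a coincidental group of rank $2$.
\end{theorem}

For the groups excluded in Theorem~\ref{classification} we do not list the extreme rays of the cone. For the ten exceptional ones, Theorem~\ref{lattice} and the tables in \cite[App.~C]{OT} give the integrality conditions, while positivity remains a finite system of inequalities to be read from the character table.

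\section{Reflection group preliminaries}
We use the Shephard--Todd classification and other standard facts from \cite{LT,OT}. Each $V^w$ is a flat, and each $W_X$ is a reflection group. By results of Steinberg, the exterior powers $\Lambda^kV$ are irreducible when $V$ is, and
\begin{equation}\label{wedge}
\dim(\Lambda^kV)^{W_X}=\binom{\dim X}{k},\qquad \bigl(\Lambda^k(V/X)\bigr)^{W_X}=0\quad(k\ge1).
\end{equation}

For a character $\chi$, let $P_\chi(t)=\langle t^\ell,\chi\rangle$, so that $\langle\theta,\chi\rangle=\theta[P_\chi]$ for $\theta\in\CF_\ell(W)$. The next identity goes back to Orlik and Solomon \cite{OS}.

\begin{proposition}\label{expansion}
With $X$ running over the orbits of flats,
\begin{equation}\label{OS}
t^\ell=\sum_X\frac{q_X(t)}{c_X}\pi_X,\qquad
\theta=\sum_X\frac{\theta[q_X]}{c_X}\pi_X,\qquad
P_\chi=\sum_X\langle\pi_X,\chi\rangle\frac{q_X}{c_X}.
\end{equation}
\end{proposition}

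\begin{proof}
The number of translates of $X$ contained in $V^w$ is $\pi_X(w)/c_X$. By M\"obius inversion, $t^{\dim Z}=\sum_{Y\subset Z}q_Y(t)$ for each flat $Z$, the sum being over flats $Y$. Taking $Z=V^w$ gives the first identity. The second follows on replacing each $t^k$ by $\theta_k$, and the third on pairing with $\chi$.
\end{proof}

Let $\K$ be the cone spanned by the $P_\chi$ in the space of real polynomials of degree at most $n$. Let $\C$ be the dual cone, consisting of the real $\theta\in\CF_\ell(W)$ with $\langle\theta,\chi\rangle\ge0$ for all characters $\chi$. The $P_\chi$ are rational, have positive leading coefficient, and span the space. So both cones are rational, pointed, and of dimension $n+1$. In particular $\C$ is spanned by the characters in $\CF_\ell(W)$, and $\C$ is simplicial if and only if $\K$ is. These characters are exactly the virtual characters in $\C$.

\begin{lemma}\label{dual}
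Let $\gamma_0,\ldots,\gamma_n\in\CF_\ell(W)$ and $\chi_0,\ldots,\chi_n$ be characters such that $\langle\gamma_j,\chi_k\rangle\ne0$ exactly when $j=k$. Then $\C$ is the simplicial cone spanned by the $\gamma_k$.
\end{lemma}

\begin{proof}
The $\gamma_k$ form a basis and lie in $\C$. The coefficient of $\gamma_k$ in $\theta\in\C$ is $\langle\theta,\chi_k\rangle/\langle\gamma_k,\chi_k\rangle\ge0$.
\end{proof}

Table~\ref{flats} records the data from \cite[App.~C]{OT} that we need for two groups.

\begin{table}[ht]
\centering\small
\begin{tabular}{lrl}
\toprule
$W_X\subset F_4$&$c_X$&roots of $q_X$\\
\midrule
$1$&1152&$1,5,7,11$\\
$A_1$, $\tilde A_1$&48&$1,5,7$\\
$A_1\times\tilde A_1$&4&$1,5$\\
$A_2$, $\tilde A_2$&12&$1,5$\\
$B_2$&8&$1,3$\\
four of rank $3$&2&$1$\\
$F_4$&1&\\
\bottomrule
\end{tabular}\quad
\begin{tabular}{lrl}
\toprule
$W_X\subset G_{31}$&$c_X$&roots of $q_X$\\
\midrule
$1$&46080&$1,13,17,29$\\
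$A_1$&384&$1,13,17$\\
$A_1^2$&32&$1,13$\\
$A_2$&24&$1,11$\\
$G(4,2,2)$&96&$1,5$\\
$A_1{\times}A_2$, $A_3$, $G(4,2,3)$&4&$1$\\
$G_{31}$&1&\\
\bottomrule
\end{tabular}
\medskip
\caption{Orbits of flats for $F_4$ and $G_{31}$.}\label{flats}
\end{table}

\section{Proof of Theorem \ref{lattice}}
We pair the $\pi_X$ with virtual characters built from $\det(1-w)$, the weight familiar from the elliptic pairing \cite{Reeder}. For a flat $X$, let
\[\xi_X=\Ind_{N_X}^W\sum_k(-1)^k\Lambda^k(V/X).\]

\begin{lemma}\label{triangular}
We have $\langle\xi_X,\pi_X\rangle=1$, and $\langle\xi_X,\pi_Y\rangle=0$ unless $Y$ is contained in a translate of $X$.
\end{lemma}

\begin{proof}
The formula for an induced character gives
\[\xi_X(w)=\sum_{X'}\det(1-w\mid V/X'),\]
summed over the translates $X'$ of $X$ with $wX'=X'$. A term is non-zero only if $w$ fixes no non-zero vector of $V/X'$, and then $V^w\subset X'$. For $w\in W_Y$ this forces $Y\subset X'$. Since $\langle\xi_X,\pi_Y\rangle$ is the average of $\xi_X$ over $W_Y$, the second assertion follows. If $Y=X$, then only $X'=X$ contributes, so \eqref{wedge} gives
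\[\langle\xi_X,\pi_X\rangle=\sum_k(-1)^k\dim\bigl(\Lambda^k(V/X)\bigr)^{W_X}=1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Order the orbits of flats by dimension. By Lemma~\ref{triangular}, the integer matrix $(\langle\pi_Y,\xi_X\rangle)$ is unitriangular. So the $\pi_Y$ are linearly independent, and the coefficients of $\theta=\sum a_Y\pi_Y$ are integer combinations of the numbers $\langle\theta,\xi_X\rangle$. These numbers are integers when $\theta$ is a virtual character. The converse is clear, and the rest is Proposition~\ref{expansion}.
\end{proof}

\section{Proofs of Theorems \ref{characters}--\ref{free}}

\subsection{}\label{coincidental}
We begin with the coincidental groups. Inverting \eqref{foulkes} gives
\begin{equation}\label{inverse}
\psi_j=\sum_{k=0}^j\binom{n-k}{j-k}\phi_k.
\end{equation}
Each $\langle J\rangle$ equals $W_X$ for a flat $X$ of dimension $n-|J|$.

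\begin{proof}[Proof of Theorem \ref{characters}(a)]
By \eqref{wedge}, $\langle\psi_j,\Lambda^iV\rangle=\binom nj\binom ji$. Hence
\[\langle\phi_k,\Lambda^iV\rangle=\binom nk\sum_j(-1)^{k-j}\binom kj\binom ji=\binom nk\delta_{ik}.\]
The $\phi_k$ are characters in $\CF_\ell(W)$ by \cite{M1}, so they span $\C$ by Lemma~\ref{dual}.

If $\dim X=k$, then the coefficient of $\pi_X$ in $\sum b_j\psi_j$ is $b_k$ times the number of $J$ with $\langle J\rangle$ conjugate to $W_X$. By Theorem~\ref{lattice}, the $\psi_k/d_k$ therefore form a basis for the lattice of virtual characters in $\CF_\ell(W)$.

We now finish as in \cite{M6}. The cosets of $\bigoplus\ZZ\phi_k=\bigoplus\ZZ\psi_k$ in this lattice have the distinct representatives $\sum b_j\psi_j/d_j$ with integers $0\le b_j<d_j$. By \eqref{inverse}, the coefficient of $\phi_k$ in such a representative is $\sum_j\binom{n-k}{j-k}b_j/d_j$. A character $\sum x_k\phi_k$ is specified by its coset, which fixes the $\{x_k\}$, and by the numbers $\lfloor x_k\rfloor\in\NN$, which are arbitrary. Put $a_k=d_k\lfloor x_k\rfloor+b_k$.
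\end{proof}

Apart from the symmetric groups, the values of $(d_0,\ldots,d_n)$ are as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
$G(r,1,n)$ with $r\ge2$, $G_{26}$&$(1,\ldots,1)$\\
rank $2$, two orbits of hyperplanes&$(1,1,1)$\\
rank $2$, one orbit of hyperplanes&$(1,2,1)$\\
$H_3$, $G_{25}$&$(1,1,3,1)$\\
$G_{32}$&$(1,2,3,4,1)$\\
\bottomrule
\end{tabular}
\end{center}
Indeed, each entry $1$ comes from a subset $J$ that is alone in its class, and generators joined by an edge with odd label are conjugate. The group $G_{32}$ is a quotient of the braid group on five strands, so subsets that are conjugate for $S_5$ remain conjugate. Subsets that are not conjugate for $S_5$ generate non-isomorphic subgroups of $G_{32}$.

\subsection{}\label{monomial}
Next let $G=G(r,1,n)$ and $W=G(r,p,n)$ with $r,n\ge2$. Put
\[x=\frac{t-1}{r},\qquad e_k=\binom{x+n-k}{n}\quad(0\le k\le n).\]

For $x\in\NN$, the function $(rx+1)^\ell$ is the permutation character of $G$ on words of length $n$ in the letters $0$ and $(\zeta,i)$, where $\zeta^r=1$ and $1\le i\le x$. The words that use exactly the indices $i=1,\ldots,k$ afford
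\begin{equation}\label{psi}
\psi_k=\sum_\mu\M(\mu)\,\Ind_{S_\mu\times G(r,1,n-|\mu|)}^G1.
\end{equation}
Here $\mu$ runs over the partitions with $k$ parts and $|\mu|\le n$, and $\M(\mu)$ counts the rearrangements of $\mu$. Together with \eqref{inverse} and Vandermonde's identity, this gives
\begin{equation}\label{dualbases}
t^\ell=\sum_k\binom xk\psi_k=\sum_ke_k\phi_k.
\end{equation}
Thus $\psi_j[\binom xk]=\phi_j[e_k]=\delta_{jk}$.

\begin{proposition}\label{monomial lattice}
Let $\theta=\sum a_k\psi_k$, restricted to $W$.
\begin{enumerate}[\rm(i)]
\item If $p<r$, then $\theta$ is a virtual character if and only if $a_0,\ldots,a_{n-1}$ and $pa_n$ are integers.
\item If $p=r$ and $n\ge3$, then $\theta$ is a virtual character if and only if $a_0,\ldots,a_{n-2}$, $r(n-1)a_{n-1}$, and $a_{n-1}+ra_n$ are integers.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the $G$-set indexed by $\mu$ in \eqref{psi}, and let $m=n-|\mu|$. If $m\ge1$, it is a single $W$-orbit with stabilizer $S_\mu\times G(r,p,m)$. This is $W_X$ for a flat with blocks of sizes $\mu_i$ and with $m$ vanishing coordinates, except when $p=r$ and $m=1$. In that case it is $S_{\mu\cup(1)}$. If $m=0$, the set splits into $p$ orbits, whose stabilizers are $G$-conjugates of $S_\mu$. The block sizes and the number of vanishing coordinates of a flat are $W$-invariants.

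Suppose $p<r$. For $k<n$, the flat given by $\mu=(1^k)$ has coefficient $a_k$ in $\theta$. The flat $V$ has coefficient $pa_n$. All other coefficients are integer multiples of $a_0,\ldots,a_{n-1}$.

Suppose $p=r$ and $n\ge3$. The flat given by $\mu=(1^k)$ has coefficient $a_k$ for $k\le n-2$. The hyperplanes form one orbit. It receives contributions from $\mu=(2,1^{n-2})$ and $\mu=(2,1^{n-3})$, so its coefficient is $r(n-1)a_{n-1}+(n-2)a_{n-2}$. The flat $V$ has coefficient $ra_n+a_{n-1}$. All other coefficients are integer combinations of $a_0,\ldots,a_{n-2}$.

In both cases, Theorem~\ref{lattice} gives the result.
\end{proof}

For a partition $\mu$, let $s_\mu(x)=\prod_{b\in\mu}(x+c(b))/h(b)$, where $c(b)$ and $h(b)$ are the content and hook length of the box $b$. The irreducible characters $\chi_\lambda$ of $G$ are indexed by tuples $\lambda=(\lambda^i)_{i\in\ZZ/r\ZZ}$ of partitions of total size $n$, and by \cite[\S3]{M5},
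\[\langle t^\ell,\chi_\lambda\rangle_G=s_{\lambda^0}(x+1)\prod_{i\ne0}s_{\lambda^i}(x).\]
By \eqref{dualbases}, this is a non-negative combination of the $e_k$. Since $\phi_0=1$, it involves $e_0$ only when $\chi_\lambda$ is trivial.

Multiplying $\chi_\lambda$ by the linear characters of $G/W$ shifts the components of $\lambda$ by the multiples of $r/p$. By Frobenius reciprocity, the polynomial $P_\chi$ for $\chi=\chi_\lambda|_W$ is therefore
\begin{equation}\label{Q}
Q_\lambda=\sum_{j\in(r/p)\ZZ/r\ZZ}s_{\lambda^j}(x+1)\prod_{i\ne j}s_{\lambda^i}(x).
\end{equation}
The irreducible constituents of $\chi_\lambda|_W$ are $G$-conjugate, so they all have the same polynomial. Hence the $Q_\lambda$ span $\K$.

\begin{proof}[Proof of Theorem \ref{characters}(b)]
If $Q_\lambda$ involves $e_0$, then $\lambda$ is a shift of the label of the trivial character, and $Q_\lambda=e_0+(p-1)e_1$. If $\lambda^1$ is the hook $(n-k+1,1^{k-1})$, then $Q_\lambda$ is a positive multiple of $e_k$, because $r/p>1$. So $\K$ is spanned by $e_0+(p-1)e_1,e_1,\ldots,e_n$. The dual basis, which spans $\C$, is
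\[1,\quad\phi_1-p+1,\quad\phi_2,\quad\ldots,\quad\phi_n.\]
By Proposition~\ref{monomial lattice}, the lattice of virtual characters in $\CF_\ell(W)$ is generated by this basis and $\psi_n/p=\rho$. By \eqref{inverse},
\begin{equation}\label{reg}
\rho-1=\frac1p\bigl((\phi_1-p+1)+\phi_2+\ldots+\phi_n\bigr).
\end{equation}
So the virtual characters with all coordinates in $[0,1)$ are the $a(\rho-1)$ with $0\le a<p$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Grrn}]
The integrality conditions are those of Proposition~\ref{monomial lattice}. For a non-empty partition $\mu$ of $m$,
\[s_\mu(x)=\sum_T\binom{x+m-1-\mathrm{des}(T)}{m},\]
where $T$ runs over the standard tableaux of shape $\mu$ \cite[\S7.19]{EC2}. Each $\binom{x+\alpha}{m}$ with $0\le\alpha<m$ is a positive multiple of $s_\mu(x)$ for the hook $\mu=(\alpha+1,1^{m-1-\alpha})$. Since \eqref{Q} is multilinear in the $s_{\lambda^i}$, the cone $\K$ is spanned by the $Q_\lambda$ in which every component is a hook or empty. Up to positive scalars these are the polynomials in the statement. Now apply \eqref{dualbases}.
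\end{proof}

\subsection{}
We turn to the seven exceptional groups of rank $2$ that are not coincidental.

\begin{proof}[Proof of Theorem \ref{characters}(c)]
In rank $2$ we have $q_H=t-1$ for every reflecting hyperplane $H$. By Theorem~\ref{lattice}, the lattice of virtual characters in $\CF_\ell(W)$ has the basis $1,\eta,\rho-1$. Let $\theta=a_0+a_1\eta+a_2(\rho-1)$. Then $\langle\theta,1\rangle=a_0$, and for irreducible $\chi\ne1$,
\[\frac{\langle\theta,\chi\rangle}{\chi(1)}=a_1m_\chi+a_2,\qquad m_\chi=\sum_H\frac c{c_H}z_H,\qquad z_H=\frac{\langle\pi_H,\chi\rangle}{\chi(1)}.\]
We have $m_\chi\ge0$ and $m_{\det}=0$. It remains to show that $\max m_\chi=\beta$.

Each of the seven groups is generated by three reflections; see \cite[Ch.~6]{LT} and \cite{BMR}. In a module affording $\chi$, their fixed spaces intersect in $0$, so their codimensions add up to at least $\chi(1)$. Thus $z_{H_1}+z_{H_2}+z_{H_3}\le2$ for their hyperplanes $H_1,H_2,H_3$. The orbits of hyperplanes are as follows.
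\begin{center}
\begin{tabular}{lll}
\toprule
$W$&weights $c/c_H$&generators in each orbit\\
\midrule
$G_{12}$, $G_{22}$&$1$&$3$\\
$G_{13}$&$2,1$&$2,1$\\
$G_7$, $G_{11}$, $G_{19}$&$1,1,1$&$1,1,1$\\
$G_{15}$&$2,2,1$&$1,1,1$\\
\bottomrule
\end{tabular}
\end{center}
In each row it follows that $m_\chi\le\beta$. For $G_{12}$ and $G_{22}$, the module $\Sym^2V$ has no invariants and has $z_H=2/3$, so its constituents attain the bound. For the other groups, take a linear character that is non-trivial on $W_H$ exactly for $H$ in one orbit of weight $1$. Such a character is afforded by the product of the linear forms defining that orbit, and it attains the bound.
\end{proof}

\subsection{}
Now let $W=F_4$, with generators $s_1,\ldots,s_4$ numbered along the diagram. For $T\subset R$, Solomon \cite{Solomon} showed that
\[\chi^T=\sum_{U\subset T}(-1)^{|T|-|U|}\Ind_{\langle R\smallsetminus U\rangle}^W1\]
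is a character. Let $\varepsilon$ be the linear character with values $1,1,-1,-1$ on the generators, and put $\gamma_0=1$ and $\gamma_4=\sgn=(-1)^\ell$.

\begin{proof}[Proof of Theorem \ref{characters}(d)]
Let $\Sigma$ be the sum of the $\pi_X$ over the four orbits of lines. By \eqref{OS} and Table~\ref{flats},
\begin{align*}
\gamma_1&=\pi_{B_2}+2\Sigma-9,\\
\gamma_2&=5\pi_{A_2}+5\pi_{\tilde A_2}+15\pi_{A_1\times\tilde A_1}+\pi_{B_2}-13\Sigma+26\\
&=5\bigl(\chi^{\{1,2\}}+\chi^{\{3,4\}}\bigr)+7\bigl(\chi^{\{1,3\}}+\chi^{\{2,4\}}\bigr)+\chi^{\{1,4\}}+\chi^{\{2,3\}}.
\end{align*}
So all five $\gamma_k$ are characters.

The first formula and \eqref{wedge} show that $\gamma_1$ contains $V$ and contains none of $1$, $\varepsilon$, $\sgn\cdot\varepsilon$, $\Lambda^3V$, $\sgn$. Twisting by $\sgn$ shows that $\gamma_3$ contains $\Lambda^3V$ and none of $1$, $V$, $\varepsilon$, $\sgn$. By \eqref{wedge}, $\langle\chi^T,\Lambda^kV\rangle=\delta_{|T|,k}$, and $\chi^{\{3,4\}}$ contains $\varepsilon$. So $\gamma_2$ contains $\varepsilon$ and none of $1$, $V$, $\Lambda^3V$, $\sgn$. Applying Lemma~\ref{dual} with the characters $1,V,\varepsilon,\Lambda^3V,\sgn$, we see that the $\gamma_k$ span $\C$.

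We have
\[\frac{t-1}2=2\,\frac{(t-1)(t-3)}8-3\,\frac{(t-1)(t-5)}{12}.\]
So by Table~\ref{flats}, each $q_X/c_X$ is an integer combination of the five with $W_X$ of type $1,A_1,A_2,B_2,F_4$. For these five flats, the values $\gamma_k[q_X]/c_X$ are
\[\begin{array}{c|rrrrr}
&1&A_1&A_2&B_2&F_4\\ \hline
\gamma_0&0&0&0&0&1\\
\gamma_1&0&0&0&1&-9\\
\gamma_2&0&0&5&1&26\\
\gamma_3&0&5&-5&-4&-9\\
\gamma_4&1&-2&1&1&1
\end{array}\]
Reading the columns from left to right and using Theorem~\ref{lattice}, we find that $\sum x_k\gamma_k$ is a virtual character if and only if $x_4$, $5x_3$, $5x_2$, $x_1+x_2+x_3$, and $x_0$ are integers. The result follows.
\end{proof}

\subsection{}
The last proof of this section uses Theorem~\ref{classification}, whose proof in Section~\ref{negative} does not depend on it.

\begin{proof}[Proof of Theorem \ref{free}]
If every $d_k$ is $1$, then the $\phi_k$ generate the characters in $\CF_\ell(W)$ over $\NN$. If $(d_k)=(1,2,1)$, then $\phi_0,\phi_1/2,\phi_2$ do. This covers the listed groups.

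Conversely, suppose that $n+1$ characters generate. They span the extreme rays of $\C$, so $W$ is one of the groups in Theorem~\ref{characters}. Moreover, when a character is expanded along the extreme rays, each component must be a character. This fails for $\rho-1$ in case (b), by \eqref{reg}. It fails for $\rho-1$ in case (c), where one component is $\eta/\beta$. It fails for $(\gamma_1+4\gamma_2)/5$ in case (d).

There remain $S_{n+1}$ with $n\ge3$, $H_3$, $G_{25}$, and $G_{32}$. For these, $d_{n-1}=n\ge3$ and $d_1\le2$. By \eqref{inverse}, the character $\psi_{n-1}/n$ has the component $(n-1)\phi_1/n$. Since $\phi_1=\psi_1-n$, this component is a virtual character only if $n\mid d_1$, which is false.
\end{proof}

\section{Proof of Theorem \ref{classification}}\label{negative}
We use two tests. For a character $\chi$, define $\omega$ and $\kappa$ by
\[\frac{|W|}{\chi(1)}P_\chi=t^n+\omega t^{n-1}+\kappa t^{n-2}+\ldots,\]
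and let $\Pi$ be the convex hull of the points $(\omega,\kappa)$ of the irreducible characters. It contains the point of every non-zero character.

\begin{lemma}\label{tests}
Suppose that $\K$ is simplicial.
\begin{enumerate}[\rm(i)]
\item If the linear spans of two faces $F,F'$ of $\K$ meet in a line, then that line contains $P_\chi$ for some irreducible $\chi$.
\item The polygon $\Pi$ has at most $n+1$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
The faces are spanned by subsets of a basis, so in (i) the face $F\cap F'$ is an extreme ray spanning the line. For (ii), the monic polynomials in $\K$ form an $n$-simplex, and $\Pi$ is its image under an affine map.
\end{proof}

\subsection{}
We start with the infinite family.

\begin{proposition}\label{neg1}
If $W=G(r,r,n)$ with $r\ge2$, $n\ge3$, and $(r,n)\ne(2,3)$, then $\K$ is not simplicial.
\end{proposition}

\begin{proof}
Write polynomials as $\sum h_ke_k$, as in \S\ref{monomial}, so that each $h_k$ is non-negative on $\K$. Put $\sigma=r-1$. When $\lambda$ consists of a single hook, $Q_\lambda$ is a positive multiple of one of
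\[u_i=e_i+\sigma e_{i+1},\qquad 0\le i\le n-1,\]
and each $u_i$ occurs. When $\lambda$ has the two components $(a+1,1^b)$ and $(1)$, where $a+b=n-2$, it is a positive multiple of
\[v_b=b\,e_b+\bigl(\sigma(b+1)+a+3\bigr)e_{b+1}+\bigl(\sigma(a+1)-1\bigr)e_{b+2}.\]
Indeed, after cancelling $(x+a)\cdots(x-b+1)$, this is the identity
\begin{multline*}
n\bigl[(x+a+1)x+(x-b)(x+1)+(\sigma-1)(x-b)x\bigr]=b(x+a+2)(x+a+1)\\
+\bigl(\sigma(b+1)+a+3\bigr)(x+a+1)(x-b)+\bigl(\sigma(a+1)-1\bigr)(x-b)(x-b-1).
\end{multline*}
The functional $\sum h_k(-\sigma)^{-k}$ vanishes on every $u_i$ and takes the non-zero value $-r^2(-\sigma)^{-b-2}$ on $v_b$.

Let $n\ge4$. The face $h_0=h_1=0$ contains $u_2,\ldots,u_{n-1},v_2$, so its span is that of $e_2,\ldots,e_n$. The face $h_3=\ldots=h_n=0$ contains $u_0,u_1,v_0$, so its span is that of $e_0,e_1,e_2$. If $\K$ is simplicial, Lemma~\ref{tests} shows that some $Q_\lambda$ is a multiple of $e_2$.

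The $r$ summands in \eqref{Q} are non-negative combinations of the $e_k$ with the same leading coefficient. So they all equal the same multiple of $e_2$. It follows that each rational function $s_{\lambda^i}/s_{\lambda^j}$ is invariant under $x\mapsto x+1$, hence constant. Therefore $|\lambda^0|=n/r$, and $e_2$ is a multiple of $s_{\lambda^0}(x+1)s_{\lambda^0}(x)^{r-1}$. This polynomial has a repeated root. That is clear for $r\ge3$, and for $r=2$ it holds because $\lambda^0$ has two boxes with consecutive contents. But $e_2$ has simple roots, a contradiction.

Let $n=3$ and $r\ge3$. By the proof of Theorem~\ref{Grrn}, $\K$ is spanned by
\begin{gather*}
u_0=(1,r-1,0,0),\quad u_1=(0,1,r-1,0),\quad u_2=(0,0,1,r-1),\\
v_0=(0,r+3,2r-3,0),\quad v_1=(0,1,2r+1,r-2),\quad (0,r+3,4r,r-3),
\end{gather*}
the last of which comes from three single boxes. The vector $u_0$ is extreme, being the only one with $h_0>0$. So is $u_2$, the only one with $h_0=h_1=0$. The face $h_0=h_3=0$ has dimension $2$ and gives two more extreme rays. All four of these rays satisfy $h_2\le(r-1)h_1+h_3$, while $v_1$ does not. So $\K$ has a fifth extreme ray.
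\end{proof}

\subsection{}
Seven of the exceptional groups can be treated together by a quadratic inequality. Let $W$ be one of the groups in the table below. We take the following facts from \cite[App.~C]{OT}.

The $N$ reflections of $W$ have order $2$ and are all conjugate. Each parabolic subgroup $W_X$ of rank $2$ is dihedral of order $2m$ with $2\le m\le5$, and those of equal order are conjugate. A given reflection lies in $\nu_m$ of those of order $2m$:
\[\begin{array}{c|rrrrrrr}
&H_4&E_6&E_7&E_8&G_{29}&G_{33}&G_{34}\\ \hline
n&4&6&7&8&4&5&6\\
N&60&36&63&120&40&45&126\\
\nu_2&15&15&30&63&6&12&45\\
\nu_3&10&10&16&28&12&16&40\\
\nu_4&0&0&0&0&3&0&0\\
\nu_5&6&0&0&0&0&0&0
\end{array}\]
If $\nu_m>0$ for $m=3$, $4$, or $5$, then $W$ has a parabolic subgroup of type $A_3$, $B_3$, or $H_3$ respectively.

Put $\nu=\sum\nu_m$ and $\bar m=\sum m\nu_m/\nu$. In every column,
\begin{equation}\label{numerics}
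\bar m<3\qquad\text{and}\qquad\frac{\nu_2}{\nu}<1-\frac2n.
\end{equation}
Given a non-zero character $\chi$, let $y\chi(1)$ be the dimension of the fixed space of a reflection in a module affording $\chi$. When $\nu_m>0$, let $z_m\chi(1)$ be that of a dihedral parabolic subgroup of order $2m$. Put
\[g_m=y-z_m,\qquad g=\frac1\nu\sum_m\nu_mg_m.\]

\begin{lemma}\label{parabola}
The points $(y,g)$ and $(\omega,\kappa)$ are related by an invertible affine map that does not depend on $\chi$. If $\chi$ is irreducible, then
\[g\le\frac{2N}{\bar m\nu}\,y(1-y),\]
with equality when all the $g_m$ are equal.
\end{lemma}

\begin{proof}
Extend $\tau=\chi/\chi(1)$ linearly to the group algebra. Let $T$ be the sum of all reflections, so that $\omega=\tau(T)=N(2y-1)$.

Suppose $W_X$ is dihedral of order $2m$. Let $T_X$ be the sum of its $m$ reflections, and $U_X$ the sum of its $m-1$ non-trivial rotations. Then $\tau(1+T_X+U_X)=2mz_m$ and $\tau(T_X)=m(2y-1)$, so
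\[\tau(U_X)=m-1-2mg_m.\]
There are $N\nu_m/m$ such flats $X$, and the rotations in all the $U_X$ are exactly the elements with $\ell=n-2$. Hence
\[\kappa=\sum_X\tau(U_X)=N\sum_m\nu_m\frac{m-1}{m}-2N\nu g.\]
This proves the first assertion.

Two distinct reflections lie in exactly one $W_X$ of rank $2$, and $T_X^2=m+mU_X$. Thus $T^2=N+\sum_XmU_X$ and $\sum\nu_m(m-1)=N-1$. If $\chi$ is irreducible, then $T$ acts as the scalar $\omega$, so
\[N^2(2y-1)^2=\tau(T^2)=N^2-2N\sum_mm\nu_mg_m.\]
Equivalently,
\begin{equation}\label{casimir}
\sum_mm\nu_mg_m=2Ny(1-y).
\end{equation}

We claim that $g_m\ge g_2$. For $m=3,4,5$, the group of type $A_3,B_3,H_3$ is the symmetry group of the tetrahedron, octahedron, or icosahedron. Its vertex and edge stabilizers are dihedral parabolic subgroups of orders $2m$ and $4$. Send a function $f$ on the vertices to the function $\{a,b\}\mapsto f(a)+f(b)$ on the edges. This map is equivariant, and it is injective because every vertex lies in a triangle. So the permutation module on vertices embeds in that on edges, and $z_m\le z_2$ by Frobenius reciprocity. This proves the claim.

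Since $\sum\nu_m(m-\bar m)=0$ and $\bar m<3$, we get
\[\sum_m\nu_m(m-\bar m)g_m=\sum_{m\ge3}\nu_m(m-\bar m)(g_m-g_2)\ge0,\]
with equality when all the $g_m$ are equal. Now use \eqref{casimir}.
\end{proof}

\begin{proposition}\label{neg2}
For $H_4$, $E_6$, $E_7$, $E_8$, $G_{29}$, $G_{33}$, and $G_{34}$, the cone $\K$ is not simplicial.
\end{proposition}

\begin{proof}
We view $\Pi$ in the coordinates $(y,g)$. By \eqref{wedge}, the irreducible character $\Lambda^kV$ has
\[y=1-\frac kn,\qquad g_m=\frac{k(n-k)}{n(n-1)}\quad\text{for all $m$}.\]
By Lemma~\ref{parabola}, these $n+1$ points lie on a strictly concave parabola that bounds $\Pi$ from above. So they are vertices of $\Pi$. If $\K$ is simplicial, they are all of the vertices, and $\Pi$ lies on or below the line through the points with $k=1$ and $k=2$. That is,
\begin{equation}\label{chord}
g\le\frac1n+\bigl(n(1-y)-1\bigr)\frac{n-3}{n(n-1)}\quad\text{on $\Pi$}.
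\end{equation}

Take $\chi=V\otimes V^*-1$, a character of degree $n^2-1$. By Schur's lemma, its fixed space has dimension $(n-1)^2$ for a reflection. For a dihedral parabolic subgroup the dimension is $(n-2)^2$ if $m\ge3$, and $(n-2)^2+1$ if $m=2$. Hence
\[y=\frac{n-1}{n+1},\qquad g=\frac{2n-3-\nu_2/\nu}{n^2-1}.\]
For this $y$, the right side of \eqref{chord} is $(2n-4+2/n)/(n^2-1)$. So \eqref{chord} gives $\nu_2/\nu\ge1-2/n$, contrary to \eqref{numerics}.
\end{proof}

\subsection{}
Three groups remain.

\begin{proposition}\label{neg3}
For $G_{24}$, $G_{27}$, and $G_{31}$, the cone $\K$ is not simplicial.
\end{proposition}

\begin{proof}
The groups $G_{24}$ and $G_{27}$ have rank $3$ and equal $\{\pm1\}\times\Gamma$, with $\Gamma=L_2(7)$ and $\Gamma=3.A_6$ respectively. The reflections are the negatives of the involutions of $\Gamma$. The elements with $\ell=1$ are the non-central elements of $\Gamma$ of order at most $5$. For $L_2(7)$ there are $21$, $56$, $42$ of orders $2$, $3$, $4$. For $3.A_6$ there are $45$, $240$, $90$, $144$ of orders $2$, $3$, $4$, $5$.

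Summing $\chi/\chi(1)$ over these elements, using the character tables in \cite{Atlas}, gives the following complete lists of points $(\omega,\kappa)$:
\begin{align*}
G_{24}:&\quad(\pm21,119),\ (\pm7,7),\ (\pm3,-1),\ (0,-7),\\
G_{27}:&\quad(\pm45,519),\ (\pm15,39),\ (\pm9,15),\ (\pm5,-1),\ (\pm3,-9),\ (0,-21).
\end{align*}
In each case the first four points and the last are vertices of $\Pi$. So $\Pi$ has more than four vertices, and Lemma~\ref{tests} applies.

Now let $W=G_{31}$. By Table~\ref{flats}, $q_X(13)\ge0$ for all $X$. So $13^\ell\in\C$, and $F=\{f\in\K\mid f(13)=0\}$ is a face of $\K$. By \eqref{OS}, we have $P_\chi\in F$ exactly when $\chi$ has $W_X$-fixed vectors only for $W_X$ of type $1$, $A_1$, or $A_1^2$.

Consider $\det$, $\Lambda^3V$, and $\det\otimes\Sym^2V$. For the three types just named, their fixed spaces have dimensions $(1,0,0)$, $(4,1,0)$, and $(10,3,1)$. For all other types the dimensions are $0$. For the first two characters this is \eqref{wedge}. For the third, a skew invariant of $W_X$ is divisible by the product of its roots, one for each hyperplane, and so has degree at least $3$. It follows that $F$ spans the space of multiples of $(t-1)(t-13)$ of degree at most $4$.

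For a second face, recall G\'erardin's theorem \cite[Cor.~4.9.2]{Gerardin} that $g\mapsto(-1)^n(-p)^{\dim\ker(g-1)}$ is a character of the finite unitary group $\GU_n(p)$. The group $W$ is defined over $\QQ(i)$. The primes $p=7,11$ are inert in $\QQ(i)$ and do not divide $|W|$. Reduce an invariant lattice and a primitive invariant Hermitian form modulo $p$. The reduced module is irreducible, so the reduced form is non-degenerate. We obtain a homomorphism $W\to\GU_4(p)$ that preserves dimensions of fixed spaces. So $(-7)^\ell$ and $(-11)^\ell$ are characters of $W$, and
\[F'=\{f\in\K\mid f(-7)=f(-11)=0\}\]
is a face of $\K$.

The dimension of $(\Sym^2V)^{W_X}$ is $\binom{\dim X+1}{2}$ plus the number of degrees of $W_X$ equal to $2$. In the order of Table~\ref{flats}, these dimensions are $10,7,5,4,3,3,2,1,0$. So \eqref{OS} gives
\begin{align*}
|W|P_1&=(t+7)(t+11)(t+19)(t+23),\\
|W|P_V&=4(t-1)(t+7)(t+11)(t+13),\\
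|W|P_{\Sym^2V}&=10(t-1)(t+7)^2(t+11).
\end{align*}
Hence $F'$ spans the space of multiples of $(t+7)(t+11)$ of degree at most $4$.

If $\K$ is simplicial, then by Lemma~\ref{tests} some irreducible $\chi$ has $P_\chi$ proportional to $(t-1)(t-13)(t+7)(t+11)$. Then $\omega=4$, so $\chi(s)>0$ for the reflections $s$, which are all conjugate. But $P_\chi\in F$, so the restriction of $\chi$ to a parabolic subgroup of type $A_2$ has no trivial constituent. The two non-trivial irreducible characters of $S_3$ take the values $0$ and $-1$ on transpositions. Thus $\chi(s)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Assume (i), and let $\theta$ be a character in $\CF_\ell(W)$. Decompose $k\theta$ as in (i), divide by $k$, and let $k\to\infty$. This shows that $\theta$ lies in the cone spanned by the $n+1$ given characters, so (ii) holds. Conversely, assume (ii) and choose a character on each extreme ray. Then (i) holds, with $\mathcal T$ the set of virtual characters in the half-open parallelepiped that these characters span.

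By Propositions~\ref{neg1}, \ref{neg2}, and~\ref{neg3}, (ii) implies (iii). By the Shephard--Todd classification, the groups satisfying (iii) are exactly those in Theorem~\ref{characters}; here $G(2,2,3)\cong S_4$. The proof of that theorem shows that $\C$ is simplicial for each of them.
\end{proof}

\end{document}
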